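\documentclass[12pt]{amsart}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Swapping edges across a separating hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a hyperplane cuts the edge polytope $\Pc_G$ of a graph $G$ into two integral polytopes. Hibi, Li and Zhang used the odd cycle criterion to show that $\Pc_G$ is normal exactly when both pieces are. We prove this directly from the definition of normality, by trading two vertices on opposite sides of the hyperplane for two vertices on it. The same step also yields their theorem on quadratic toric ideals.
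\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $G$ is a finite simple graph on $[d]=\{1,\dots,d\}$, and its edges are regarded as $2$-element subsets of $[d]$. Write $\rho(e)\in\{0,1\}^d$ for the indicator vector of a subset $e$. The vectors $\rho(e)$ with $e\in E(G)$ have as their convex hull the \emph{edge polytope} $\Pc_G$. A polytope with vertices in $\ZZ^d$ is called \emph{integral}. A hyperplane through the relative interior of a polytope is \emph{separating} if the two closed pieces into which it cuts the polytope are integral.

This paper concerns the theorem of Hibi, Li and Zhang \cite[Theorem 3.2]{HLZ} that an edge polytope with a separating hyperplane is normal if and only if both pieces are normal. Their proof, the only one we know of, rests on three earlier results. The description of the edges of $\Pc_G$ in \cite{OHsimple} produces $4$-cycles in $G$. The dimension formula in \cite{OHnormal} shows that the pieces come from connected graphs. Most substantially, the odd cycle criterion of \cite{OHnormal} and \cite{SVV} turns normality into a condition on pairs of odd cycles. The theorem is then obtained by examining the chords and bridges of such pairs.

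We use none of these results, and odd cycles never appear. We begin with Lemma~\ref{swap}: two vertices of $\Pc_G$ strictly on opposite sides of the hyperplane have the same sum as two vertices on it. This fact is \cite[Corollary 1.5]{HLZ}, where it is phrased in terms of $4$-cycles and deduced from \cite{OHsimple}. We prove it by looking at the support of a single point.

Next we apply the lemma to the summands of a lattice point, rather than to the edges of odd cycles. This moves all the summands to one side of the hyperplane, and the normality theorem (Theorem~\ref{normal}) follows at once, even for disconnected $G$. Rewriting a sum two terms at a time is a standard device in the study of toric ideals; see \cite{DST} for the complete graph, and \cite[Section 3]{CP} for pairs that cross a hyperplane. The passage of normality from the pieces to their union is also well known for arbitrary integral polytopes; see for instance \cite{Gub}. The opposite passage fails already for $3$-uniform hypergraphs (Example~\ref{triples}).

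We close by recovering \cite[Theorem 4.3]{HLZ}, on quadratic generation of toric ideals, without the graph-theoretic criterion of \cite{OHquadratic}. The closest earlier argument here is that of Corey and Payne \cite[Lemma 5.2]{CP}, who treat arbitrary integral polytopes under the assumption that both pieces are normal. Our Theorem~\ref{quadratic} has the same shape, with Lemma~\ref{swap} in place of that assumption.

\section{Separating Hyperplanes and Swaps}

Fix a separating hyperplane $\Hc=\{x:\lambda(x)=0\}$ of $\Pc_G$, where $\lambda$ is an affine function. Following \cite{HLZ}, call an edge $e$ \emph{positive}, \emph{negative} or \emph{zero} according to the sign of $\lambda(\rho(e))$. Deleting the negative edges from $G$ leaves a graph $G_+$, and deleting the positive edges leaves a graph $G_-$.

A lattice point of $\Pc_G\subset[0,1]^d$ is a vertex of the cube, so it is not a convex combination of other points of the cube. Hence the lattice points of $\Pc_G$ are exactly the $\rho(e)$ with $e\in E(G)$. Each piece, being integral, is the convex hull of its lattice points, and so
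\[
\Pc_G\cap\{\lambda\ge0\}=\Pc_{G_+},\qquad
\Pc_G\cap\{\lambda\le0\}=\Pc_{G_-}.
\]

\begin{Lemma}\label{swap}
If $e$ is a positive edge and $f$ is a negative edge, then there are zero edges $g$ and $h$ with $\rho(e)+\rho(f)=\rho(g)+\rho(h)$.
\end{Lemma}

\begin{proof}
The open segment between $\rho(e)$ and $\rho(f)$ meets $\Hc$ in a point $p$, whose support is $e\cup f$. As $p\in\Pc_{G_+}$, it is a convex combination, with positive coefficients, of the vectors $\rho(z)$ for $z$ in some set $Z\subset E(G_+)$. Since $\lambda(p)=0$, all edges in $Z$ are zero edges; in particular $e,f\notin Z$. Comparing supports, we see that the union of the edges in $Z$ is $e\cup f$.

A common vertex of $e$ and $f$ would lie in no other edge inside $e\cup f$, so $Z$ would fail to cover it. Thus $e=\{i,j\}$ and $f=\{k,\ell\}$ are disjoint, and every edge in $Z$ joins $e$ to $f$. If $Z$ contains both $\{i,k\}$ and $\{j,\ell\}$, take these as $g$ and $h$. If it misses one of them, then to cover the two ends of the missing pair it must contain $\{i,\ell\}$ and $\{j,k\}$, and we take those.
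\end{proof}

In a list of edges, with repetitions allowed, we call the replacement of such a pair $e,f$ by $g,h$ a \emph{swap}. It preserves the length of the list and the sum of the indicator vectors.

\begin{Corollary}\label{oneside}
Let $\beta=\rho(e_1)+\dots+\rho(e_N)$, where $N\ge1$ and $e_1,\dots,e_N\in E(G)$. If $\lambda(\beta/N)\ge0$, then a sequence of swaps turns $e_1,\dots,e_N$ into a list of edges of $G_+$.
\end{Corollary}

\begin{proof}
The average of the numbers $\lambda(\rho(e_i))$ is $\lambda(\beta/N)\ge0$. So as long as the list has a negative edge, it also has a positive edge, and a swap lowers the number of negative edges.
\end{proof}

\section{Normal edge polytopes}

As in \cite{HLZ}, an integral polytope $\Pc\subset\RR^d$ is \emph{normal} when, for every $N\ge1$, each point of $N\Pc\cap\ZZ^d$ is a sum of $N$ points of $\Pc\cap\ZZ^d$. We can now prove the main theorem.

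\begin{Theorem}[{\cite[Theorem 3.2]{HLZ}}]\label{normal}
Let $G$ be a finite simple graph, and let a separating hyperplane cut $\Pc_G$ into $\Pc_{G_+}$ and $\Pc_{G_-}$. The normality of $\Pc_G$ is equivalent to the normality of both $\Pc_{G_+}$ and $\Pc_{G_-}$.
\end{Theorem}

\begin{proof}
Assume that both pieces are normal. A lattice point of $N\Pc_G$ lies in $N\Pc_{G_+}$ or in $N\Pc_{G_-}$. It is therefore a sum of $N$ lattice points of one piece, and these belong to $\Pc_G$.

Now assume that $\Pc_G$ is normal, and let $\beta\in N\Pc_{G_+}\cap\ZZ^d$. Then $\beta=\rho(e_1)+\dots+\rho(e_N)$ for some edges $e_i$ of $G$. Since $\lambda(\beta/N)\ge0$, Corollary~\ref{oneside} lets us take all the $e_i$ in $G_+$. Thus $\Pc_{G_+}$ is normal. Replacing $\lambda$ by $-\lambda$ gives the same for $\Pc_{G_-}$.
\end{proof}

That edges have two elements was used only in the second paragraph of the proof of Lemma~\ref{swap}. The next example shows that it is needed.

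\begin{Example}\label{triples}
In $\RR^6$, let $\alpha_1,\alpha_2,\alpha_3,\alpha_4,u,v$ be the indicator vectors of the triples
\[
123,\quad 145,\quad 246,\quad 356,\quad 126,\quad 345,
\]
in this order, and let $\Pc$ be their convex hull. They satisfy
\begin{equation}\label{relation}
\alpha_1+\alpha_2+\alpha_3+\alpha_4=2u+2v=(2,\dots,2).
\end{equation}
The function $x_1+x_6-1$ vanishes at each $\alpha_i$, and equals $1$ at $u$ and $-1$ at $v$. By \eqref{relation}, any convex combination of the six points can be rewritten so as to omit $u$ or $v$. Hence the hyperplane $x_1+x_6=1$ is separating, and the pieces are the convex hulls of the $\alpha_i$ together with $u$ and with $v$, respectively. Neither piece is normal: its second dilate contains $(1,\dots,1)$, while $126$ and $345$ are the only two disjoint triples in the list.

However, $\Pc$ is normal. Write a lattice point of $N\Pc$ as $\beta=\sum_i c_i\alpha_i+su+tv$, with nonnegative coefficients adding up to $N$. By \eqref{relation} we may arrange that some $c_i$ is $0$. The differences
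\[
c_1-c_2=\beta_3-\beta_5,\qquad c_2-c_3=\beta_1-\beta_2,\qquad c_1-c_4=\beta_2-\beta_6
\]
are integers. Therefore all the $c_i$ are integers, and so are $s=\beta_1-c_1-c_2$ and $t=\beta_3-c_1-c_4$.
\end{Example}

\section{Quadratic toric ideals}

Let $K$ be a field and $S=K[x_e:e\in E(G)]$. The \emph{toric ideal} $I_G$ is the kernel of the homomorphism $\pi\colon S\to K[t_1,\dots,t_d]$ given by $x_{\{i,j\}}\mapsto t_it_j$. We view $I_{G_+}$ and $I_{G_-}$ as subsets of $I_G$. Let $J\subset I_G$ be the ideal generated by the quadratic binomials $x_ex_f-x_gx_h$, one for each swap of $e,f$ for $g,h$.

\begin{Theorem}[{cf.\ \cite[Theorem 4.3]{HLZ}}]\label{quadratic}
For any separating hyperplane of $\Pc_G$, we have $I_G=J+SI_{G_+}+SI_{G_-}$. In particular, quadratic binomials generate $I_G$ whenever they generate each of $I_{G_+}$ and $I_{G_-}$.
\end{Theorem}

\begin{proof}
Because $\pi$ sends monomials to monomials, $I_G$ is spanned by the differences $m_1-m_2$ of distinct monomials with a common image $t_1^{\beta_1}\cdots t_d^{\beta_d}$. Both monomials have degree $N=\frac12\sum_i\beta_i\ge1$, and by symmetry we may assume $\lambda(\beta/N)\ge0$. By Corollary~\ref{oneside}, they are congruent modulo $J$ to monomials $m_1'$ and $m_2'$ in the variables of $G_+$. These still have a common image, so $m_1'-m_2'\in I_{G_+}$, and hence $m_1-m_2\in J+SI_{G_+}$.
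\end{proof}

\end{document}
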